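\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sym}{\mathfrak S}
\newcommand{\symn}{\mathfrak S_n}
\newcommand{\blam}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bgam}{{\bm\gamma}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mft}{\mathfrak t}
\newcommand{\T}{\mathcal T}
\newcommand{\inv}{^{-1}}
\newcommand{\multipart}{\Lambda_n^\Gamma}
\DeclareMathOperator{\Ind}{Ind}
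\DeclareMathOperator{\tr}{tr}

\title[Cellularity of wreath products and $A$--Brauer algebras]
{A short proof of the cellularity of wreath product algebras and $A$--Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geetha and Goodman showed that the wreath products $A\wr\symn$ of a cyclic
cellular algebra $A$ are cyclic cellular. We give a short proof. Up to higher
terms, a cellular algebra behaves like a direct sum $B$ of matrix algebras. This
relation passes to wreath products, and $B\wr\symn$ is a direct sum of matrix
algebras over group algebras of Young subgroups. The argument works over any
commutative ring. It also yields the cell modules, the $\Gamma$--dominance order
on multipartitions, and the corresponding theorem for $A$--Brauer algebras.
\end{abstract}

\maketitle

\section{Introduction}

A cellular algebra, in the sense of Graham and Lehrer~\cite{GL}, is called
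\emph{cyclic cellular} when each of its cell modules has a single generator. The
main theorem of Geetha and Goodman \cite[Theorem~4.1]{GG} states that this
property is inherited from an algebra $A$ by the wreath products $A\wr\symn$.
Their proof adapts the construction of Dipper, James and Mathas~\cite{DJM} for
cyclotomic Hecke algebras. It involves straightening of tableaux, an induction
over multipartitions, and a rank count that uses the semisimple theory.

The simplest earlier proof known to us is that of Green~\cite{Green}. Working
over a field, and with the strict form of the involution axiom, he shows that the
wreath product of any cellular algebra is an iterated inflation \cite{KX,GP} of
group algebras of Young subgroups. He recovers the cyclic case with the help of a
diagram calculus for induced modules. Axtell~\cite{Axtell} deduces cellularity of
$A\wr\symn$ from that of generalized Schur algebras, and
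Scrimshaw~\cite{Scrimshaw} treats wreath products with subalgebras of the
partition algebra.

In this paper, we simplify $A$ \emph{before} forming the wreath product. Replace
the cellular basis of $A$ by matrix units, obtaining a direct sum $B$ of matrix
algebras. The cellular axioms say that the product and involution of $A$ are
computed in $B$, up to higher terms. Taking $n$--th tensor powers gives the same
relation between $A\wr\symn$ and $B\wr\symn$. The latter is a direct sum of
matrix algebras over group algebras of Young subgroups, so it is cellular, and its
cellular basis and cell modules carry over to $A\wr\symn$. The matrix summands
correspond to the layers of Green's inflation. The gain is that we do not have to
construct inflation data and verify a multiplication rule for each layer: the only
product of basis elements that we compute is a product of matrix units. The one
result we quote is Murphy's theorem, which is the case where $A$ is the ground
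ring, and which is also used in \cite{GG} and~\cite{Green}.

The proof is complete at the end of Section~\ref{sec:modules}. It allows any
commutative ground ring and the weak involution axiom of~\cite{GG}. The remainder
of the paper obtains the finer results of~\cite{GG} by the same method.
Section~\ref{sec:dominance} shows that the cells can be ordered by
$\Gamma$--dominance, whether or not $A$ is cyclic, and Section~\ref{sec:brauer}
proves their second main theorem, on $A$--Brauer algebras.

Several ingredients are familiar. Lemma~\ref{lem:transfer} is a bare form of the
inflation principle of K\"onig and Xi~\cite{KX}. Lemma~\ref{lem:matrix} is the
usual decomposition of a groupoid algebra, and is a form of the classical theory
of wreath products \cite{Macdonald,CT}. Groupoids were applied to generalized
symmetric groups by Mazorchuk and Stroppel~\cite{MS}, and East~\cite{East} proved
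a related cellularity theorem for inverse semigroups. The idea of raising boxes in
Section~\ref{sec:dominance} comes from~\cite{GG}. Section~\ref{sec:brauer} uses
the standard half diagram argument for Brauer algebras \cite{GL,KXBrauer}; compare
\cite{GG,ChT} for the labeled case.

\section{Cellular algebras}

Throughout, $R$ is a commutative ring with identity, algebras are unital
$R$--algebras, and an involution is an $R$--linear anti-automorphism whose square
is the identity.

\subsection{Definition of cellularity}
We use the version of the definition adopted in~\cite{GG}.

\begin{definition}
Let $A$ be an algebra with involution $*$, let $\Gamma$ be a finite partially
ordered set, and let $\T(\gamma)$, $\gamma\in\Gamma$, be finite sets. Given an
$R$--basis $\mathcal C=\{c^\gamma_{s,t}:\gamma\in\Gamma,\ s,t\in\T(\gamma)\}$ of
$A$, write $A^\gamma$ and $\bar A^\gamma$ for the spans of the $c^{\mu}_{s,t}$
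with $\mu\ge\gamma$ and $\mu>\gamma$ respectively. The basis is \emph{cellular} if
\begin{align}
a\,c^\gamma_{s,t}&\equiv\sum_{v\in\T(\gamma)}r^s_v(a)\,c^\gamma_{v,t}
   \mod\bar A^\gamma \qquad(a\in A), \label{eq:C1}\\
(c^\gamma_{s,t})^*&\equiv c^\gamma_{t,s}\mod\bar A^\gamma, \label{eq:C2}
\end{align}
with coefficients $r^s_v(a)\in R$ independent of $t$. It is \emph{strictly
cellular} if \eqref{eq:C2} is an equality. The \emph{cell module} $\Delta^\gamma$
is the free $R$--module on $\T(\gamma)$ with the action $as=\sum_v r^s_v(a)v$. We
call $A$ \emph{cyclic cellular} if every $\Delta^\gamma$ is a cyclic $A$--module.
\end{definition}

By \eqref{eq:C1} and \eqref{eq:C2}, $A^\gamma$ and $\bar A^\gamma$ are
$*$--invariant two sided ideals.

\subsection{Elementary constructions}\label{sec:elementary}
The following facts are immediate from the definition.
\begin{enumerate}
\item A cellular basis remains cellular, with the same cell modules, when
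relations are added to the partial order.
\item A finite direct sum of cellular algebras is cellular, for the union of the
bases. A tensor product is cellular, for the product basis and product order, and
its cell modules are the tensor products of cell modules.
\item For a finite set $X$, give the matrix algebra $M_X(A)$ the involution
$(E_{x,y}\otimes a)^*=E_{y,x}\otimes a^*$. Then the elements
$E_{x,y}\otimes c^\gamma_{s,t}$ form a cellular basis, with index sets
$X\times\T(\gamma)$ and cell modules $RX\otimes\Delta^\gamma$.
\end{enumerate}

\subsection{Transfer of cellular bases}

\begin{lemma}\label{lem:transfer}
Let $G$ be an algebra with cellular basis $\{c^\lambda_{s,t}\}$, and let $W$ be an
algebra with involution. Suppose that $\Phi:G\to W$ is an $R$--linear isomorphism
and $\Psi:W\to G$ is a map such that
\begin{equation}\label{eq:transfer}
w\,\Phi(g)\equiv\Phi(\Psi(w)g)\quad\text{and}\quad \Phi(g)^*\equiv\Phi(g^*)
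\mod\Phi(\bar G^\lambda)
\end{equation}
for all $w\in W$ and all basis elements $g=c^\lambda_{s,t}$. Then
$\{\Phi(c^\lambda_{s,t})\}$ is a cellular basis of $W$. Its cell modules are those
of $G$, with $w$ acting as $\Psi(w)$.
\end{lemma}

\begin{proof}
Modulo $\Phi(\bar G^\lambda)$, we have
$w\,\Phi(c^\lambda_{s,t})\equiv\sum_v r^s_v(\Psi(w))\,\Phi(c^\lambda_{v,t})$ and
$\Phi(c^\lambda_{s,t})^*\equiv\Phi(c^\lambda_{t,s})$.
\end{proof}

\subsection{The matrix model of a cellular algebra}\label{sec:model}
Let $A$ be cellular. Let $T$ be the disjoint union of the sets $\T(\gamma)$, and
call $\kappa(s)=\gamma$ the \emph{color} of $s\in\T(\gamma)$. Put
\[
B=\bigoplus_{\gamma\in\Gamma}B_\gamma,\qquad B_\gamma=M_{\T(\gamma)}(R),
\]
with matrix units $e_{s,t}$, where $\kappa(s)=\kappa(t)$, and with involution
$e_{s,t}^*=e_{t,s}$. Define linear maps $\phi:B\to A$ and $\psi:A\to B$ by
\[
\phi(e_{s,t})=c^{\kappa(s)}_{s,t},\qquad
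\psi(a)=\sum_{\kappa(v)=\kappa(s)}r^s_v(a)\,e_{v,s}.
\]
Thus $\phi$ is bijective, and $\psi(a)$ is the matrix of $a$ on
$\bigoplus_\gamma\Delta^\gamma$.

Call a linear map $f:B\to B$ \emph{raising} if
$f(B_\gamma)\subseteq\sum_{\gamma'>\gamma}B_{\gamma'}$ for all $\gamma$. The axioms
\eqref{eq:C1} and \eqref{eq:C2} say that there are raising maps $f_a$ ($a\in A$)
and $h$ such that, for all $b\in B$,
\begin{equation}\label{eq:model}
a\,\phi(b)=\phi\bigl(\psi(a)b+f_a(b)\bigr),\qquad
\phi(b)^*=\phi\bigl(b^*+h(b^*)\bigr).
\end{equation}

\section{Preliminaries}

\subsection{Words and multipartitions}
The group $\symn$ acts on words of length $n$, and likewise on tensor powers, by
place permutations: $(\pi\bu)_i=u_{\pi\inv(i)}$.

List the elements of $\Gamma$ as $\gamma(1),\dots,\gamma(p)$ so that larger
elements come earlier. The \emph{type} of a word in $\Gamma^n$ is the composition
$\alpha=(\alpha_1,\dots,\alpha_p)$ of $n$ in which $\alpha_k$ counts the
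occurrences of $\gamma(k)$. The words of type $\alpha$ form a single orbit. It
contains the sorted word
$\bgam(\alpha)=\gamma(1)^{\alpha_1}\cdots\gamma(p)^{\alpha_p}$, whose stabilizer
is the Young subgroup $\sym_\alpha$.

Let $\multipart$ be the set of \emph{multipartitions} of $n$, that is, families of
partitions $\blam=(\blam(\gamma))_{\gamma\in\Gamma}$ of total size $n$. The type
of $\blam$ is given by $\alpha_k=|\blam(\gamma(k))|$. Write $\blam\unrhd\bmu$ if
$\blam$ and $\bmu$ have the same type and $\blam(\gamma)$ dominates $\bmu(\gamma)$
for every $\gamma$. Cut $\{1,\dots,n\}$ into consecutive intervals whose lengths
are the parts of $\blam(\gamma(1))$, then those of $\blam(\gamma(2))$, and so on.
We call these intervals the \emph{rows} of $\blam$. Let
$\sym_\blam\subseteq\sym_\alpha$ be the subgroup preserving each row, and put
$x_\blam=\sum_{\pi\in\sym_\blam}\pi$.

\subsection{The Murphy basis of $R\sym_\alpha$}
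Group algebras carry the involution $\pi^*=\pi\inv$.

\begin{theorem}[Murphy \cite{Murphy}; see {\cite[Theorem~3.20]{Mathas}}]
\label{thm:murphy}
The algebra $R\sym_\alpha$ has a strictly cellular basis, indexed by the
multipartitions of type $\alpha$ with the order $\unrhd$, of the form
\[
m^\blam_{\mfs,\mft}=d(\mfs)\,x_\blam\,d(\mft)\inv .
\]
Here $\mfs$ and $\mft$ run over tuples of standard tableaux of shapes
$\blam(\gamma)$, the $d(\mfs)$ are elements of $\sym_\alpha$, and $d(\mfs)=1$ for
one $\mfs$. In particular, $x_\blam$ is a basis element, and the cell module
$S^\blam$ is cyclic.
\end{theorem}

The cited theorem, with $q=1$, treats one symmetric group over $\mathbb Z$. The
form above follows by extending scalars and taking tensor products.

\section{Wreath products}\label{sec:wreath}

The wreath product $A\wr\symn$ is the module $A^{\otimes n}\otimes R\symn$, with
product and involution
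\[
(a\pi)(a'\sigma)=a\,({}^\pi a')\,\pi\sigma,\qquad (a\pi)^*=\pi\inv a^*
\qquad(a,a'\in A^{\otimes n},\ \pi,\sigma\in\symn),
\]
where ${}^\pi a'$ denotes the place permutation. Our goal is the following result.

\begin{theorem}\label{thm:main}
Let $A$ be a cellular algebra and let $n\ge1$. Then $A\wr\symn$ is cellular. If
$A$ is cyclic cellular, then so is $A\wr\symn$.
\end{theorem}

With the notation of Section~\ref{sec:model}, put $G=B\wr\symn$ and $W=A\wr\symn$,
and define
\[
\Phi=\phi^{\otimes n}\otimes\mathrm{id}:G\to W,\qquad
\Psi=\psi^{\otimes n}\otimes\mathrm{id}:W\to G .
\]
We will apply Lemma~\ref{lem:transfer} to these maps.

\subsection{Cellularity of wreath products}
A word $\bu\in T^n$ has a color word $\kappa(\bu)\in\Gamma^n$. Let $T_\alpha$ be
the set of $\bu$ for which $\kappa(\bu)$ has type $\alpha$. For $\bu\in T_\alpha$,
choose $d_\bu\in\symn$ with $d_\bu\bgam(\alpha)=\kappa(\bu)$. We let $d_\bu$ depend
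only on $\kappa(\bu)$, and take $d_\bu=1$ if $\kappa(\bu)=\bgam(\alpha)$.

The algebra $B^{\otimes n}$ has a basis of matrix units
$e_{\bu,\bv}=e_{u_1,v_1}\otimes\cdots\otimes e_{u_n,v_n}$, where
$\kappa(\bu)=\kappa(\bv)$. Hence $G$ has the basis
\[
[\bu,\pi,\bv]=e_{\bu,\pi\bv}\,\pi,\qquad\text{where }\kappa(\bu)=\pi\kappa(\bv).
\]

\begin{lemma}\label{lem:matrix}
The assignment $[\bu,\pi,\bv]\mapsto E_{\bu,\bv}\otimes d_\bu\inv\pi d_\bv$ defines
an isomorphism of algebras with involution
\[
G\cong\bigoplus_\alpha M_{T_\alpha}(R\sym_\alpha).
\]
\end{lemma}

\begin{proof}
We have $\kappa(\bu)=\pi\kappa(\bv)$ exactly when $\bu$ and $\bv$ lie in the same
$T_\alpha$ and $d_\bu\inv\pi d_\bv\in\sym_\alpha$. So the assignment is a bijection
of bases. The relation $\pi e_{\bu,\bv}=e_{\pi\bu,\pi\bv}\pi$ gives
\[
[\bu,\pi,\bv]\,[\bv',\sigma,\bw]=\delta_{\bv,\bv'}\,[\bu,\pi\sigma,\bw],\qquad
[\bu,\pi,\bv]^*=[\bv,\pi\inv,\bu],
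\]
and the images satisfy the same rules.
\end{proof}

We identify $G$ with this direct sum. By Theorem~\ref{thm:murphy} and
Section~\ref{sec:elementary}, the elements
$E_{\bu,\bv}\otimes m^\blam_{\mfs,\mft}$ form a strictly cellular basis of $G$, for
any partial order on $\multipart$ containing $\unrhd$.

For a raising map $f$, let $f^{(i)}$ be the operator on
$G=B^{\otimes n}\otimes R\symn$ that applies $f$ to the $i$--th tensor factor. Call
a partial order containing $\unrhd$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
f^{(i)}(G^\blam)\subseteq\bar G^\blam
\qquad\text{for all $\blam$, all $i$, and all raising maps $f$.}
\end{equation}

\begin{lemma}\label{lem:lex}
Order $\multipart$ first by type, lexicographically, and then by $\unrhd$ within
each type. This order is admissible.
\end{lemma}

\begin{proof}
The operator $f^{(i)}$ replaces one color by colors listed earlier. It therefore
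sends the summand of $G$ of type $\alpha$ into the sum of the summands of
lexicographically larger type.
\end{proof}

\begin{proposition}\label{prop:basis}
For any admissible order, the elements
$\Phi(E_{\bu,\bv}\otimes m^\blam_{\mfs,\mft})$ form a cellular basis of $W$. The
cell modules are those of $G$, with $W$ acting through $\Psi$.
\end{proposition}

\begin{proof}
We check \eqref{eq:transfer} for $g\in G^\blam$. By linearity, we may take
$w=(a_1\otimes\cdots\otimes a_n)\pi$. Let $L_i$ be left multiplication on $G$ by
$1\otimes\cdots\otimes\psi(a_i)\otimes\cdots\otimes1$, with $\psi(a_i)$ in the
$i$--th place. Applying \eqref{eq:model} in each tensor factor gives
\begin{align*}
\Phi\inv\bigl(w\,\Phi(g)\bigr)&=(L_1+f_{a_1}^{(1)})\cdots(L_n+f_{a_n}^{(n)})(\pi g),\\
\Phi\inv\bigl(\Phi(g)^*\bigr)&=(1+h^{(1)})\cdots(1+h^{(n)})(g^*).
\end{align*}
Both $\pi g$ and $g^*$ lie in $G^\blam$, and each $L_i$ preserves the ideals
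$G^\blam$ and $\bar G^\blam$. When the products are expanded, every term containing
a raising map thus lies in $\bar G^\blam$, by \eqref{eq:admissible}. The remaining
terms are $L_1\cdots L_n(\pi g)=\Psi(w)g$ and $g^*$. Now
Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{The cell modules of $A\wr\symn$}\label{sec:modules}
For $\bgam\in\Gamma^n$, put
$\Delta^\bgam=\Delta^{\gamma_1}\otimes\cdots\otimes\Delta^{\gamma_n}$. If $\blam$
has type $\alpha$, then $\Delta^{\bgam(\alpha)}\otimes S^\blam$ is a module over
$A\wr\sym_\alpha=A^{\otimes n}\otimes R\sym_\alpha$, with
$a(x\otimes m)=ax\otimes m$ and $\pi(x\otimes m)={}^\pi x\otimes\pi m$.

\begin{proposition}\label{prop:modules}
For $\blam$ of type $\alpha$, the cell module $C^\blam$ of $W$ is isomorphic to
\[
\Ind_{A\wr\sym_\alpha}^{A\wr\symn}\bigl(\Delta^{\bgam(\alpha)}\otimes S^\blam\bigr).
\]
\end{proposition}

\begin{proof}
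The words with color word $\bgam$ form a basis of $\Delta^\bgam$, so
\[
C^\blam=RT_\alpha\otimes S^\blam
=\bigoplus_{\bgam\text{ of type }\alpha}\Delta^\bgam\otimes S^\blam .
\]
For $a\in A^{\otimes n}$, we have $\Psi(a)=\sum a_{\bu,\bv}[\bu,1,\bv]$, where
$(a_{\bu,\bv})$ is the matrix of $a$ on the sum of all the $\Delta^\bgam$. In each
term $\kappa(\bu)=\kappa(\bv)$, so $d_\bu=d_\bv$. Also,
$\Psi(\pi)=\sum_\bv[\pi\bv,\pi,\bv]$. Lemma~\ref{lem:matrix} therefore gives
\[
a(\bv\otimes m)=a\bv\otimes m,\qquad
\pi(\bv\otimes m)=\pi\bv\otimes d_{\pi\bv}\inv\pi d_\bv\,m .
\]
Thus $\Delta^{\bgam(\alpha)}\otimes S^\blam$ is an $A\wr\sym_\alpha$--submodule
with the action described above, and $C^\blam$ is the direct sum of its translates
by left coset representatives of $\sym_\alpha$. Hence $C^\blam$ is the induced
module.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
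By Lemma~\ref{lem:lex} and Proposition~\ref{prop:basis}, $W$ is cellular. Suppose
that $\delta_\gamma$ generates $\Delta^\gamma$ for each $\gamma$, and let $z$
generate $S^\blam$. The vector
\[
\delta=\delta_{\gamma(1)}^{\otimes\alpha_1}\otimes\cdots\otimes
\delta_{\gamma(p)}^{\otimes\alpha_p}
\]
generates $\Delta^{\bgam(\alpha)}$ over $A^{\otimes n}$ and is fixed by
$\sym_\alpha$. So $R\sym_\alpha(\delta\otimes z)=\delta\otimes S^\blam$, and
$\delta\otimes z$ generates $\Delta^{\bgam(\alpha)}\otimes S^\blam$ over
$A\wr\sym_\alpha$. By Proposition~\ref{prop:modules}, it generates $C^\blam$.
\end{proof}

\begin{remark}
If $A$ is strictly cellular, then $h=0$, so $\Phi$ commutes with the involutions
and $W$ is strictly cellular.
\end{remark}

\subsection{The $\Gamma$--dominance order}\label{sec:dominance}
Following~\cite{GG}, write $\blam\unrhd_\Gamma\bmu$ if
$F_{\eta,k}(\blam)\ge F_{\eta,k}(\bmu)$ for all $\eta\in\Gamma$ and $k\ge0$, where
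\[
F_{\eta,k}(\blam)=\sum_{\eta'>\eta}|\blam(\eta')|+\sum_{l\le k}\blam(\eta)_l .
\]
These numbers determine $\blam$, so $\unrhd_\Gamma$ is a partial order, and it
contains $\unrhd$.

\begin{theorem}\label{thm:dominance}
For every cellular algebra $A$, the order $\unrhd_\Gamma$ is admissible. Hence the
basis of Proposition~\ref{prop:basis} is cellular with respect to
$(\multipart,\unrhd_\Gamma)$.
\end{theorem}

\begin{proof}
Give each point $i\in\{1,\dots,n\}$ the color $\kappa(u_i)$, where
$\bu\in T_\alpha$. Let $P$ be a set partition of $\{1,\dots,n\}$ into blocks of
constant color, and let $\sym_P$ be the group preserving each block. When
$\kappa(\bu)=\tau\kappa(\bv)$, we call
\begin{equation}\label{eq:coset}
\sum_{\pi\in\sym_P\tau}[\bu,\pi,\bv]
\end{equation}
a \emph{coset sum}. Its \emph{shape} is the multipartition $\bnu$ that lists the
sizes of the blocks of each color. The set partitions $P$ of shape $\bnu$ are the
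images of the rows of $\bnu$ under the permutations $d_\bu\sigma$ with
$\sigma\in\sym_\alpha$. By Lemma~\ref{lem:matrix}, the coset sums of shape $\bnu$
are therefore exactly the elements $E_{\bu,\bv}\otimes\sigma x_\bnu\sigma'$ with
$\sigma,\sigma'\in\sym_\alpha$. By Theorem~\ref{thm:murphy}, they lie in $G^\bnu$,
and they include all the cellular basis elements belonging to $\bnu$. So it
suffices to show that $f^{(i)}$ takes a coset sum \eqref{eq:coset} of shape $\blam$
to a linear combination of coset sums of shapes $\bnu\rhd_\Gamma\blam$.

Form $P'$ from $P$ by making $\{i\}$ a block, and split $\sym_P\tau$ into cosets
$\sym_{P'}\tau'$. On one such coset, $j=\pi\inv(i)$ is constant, so all the terms
$[\bu,\pi,\bv]$ have the same $i$--th tensor factor $e_{u_i,v_j}$. The map $f$ sends
this factor to a combination of matrix units $e_{s,t}$ with
$\kappa(s)>\kappa(u_i)$. Each of these contributes a coset sum
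\[
\sum_{\pi\in\sym_{P'}\tau'}[\bu',\pi,\bv'],
\]
where $\bu'$ and $\bv'$ arise from $\bu$ and $\bv$ on replacing $u_i$ by $s$ and
$v_j$ by $t$. Let $\bnu$ be its shape. Then $\bnu\ne\blam$, since the types differ.

Now $F_{\eta,k}(\blam)$ is the largest size of a set formed from all the points of
color greater than $\eta$ and at most $k$ blocks of color $\eta$. If $i$ belongs to
such a set, its new color is greater than $\eta$. The other points keep their
colors, and remain together in their blocks. So any such set for $(\bu,P)$ is
contained in one for $(\bu',P')$, and $F_{\eta,k}(\bnu)\ge F_{\eta,k}(\blam)$.
\end{proof}

\section{Cellularity of $A$--Brauer algebras}\label{sec:brauer}

\subsection{Definition of the $A$--Brauer algebras}
We recall the construction of \cite[Section~5]{GG}. Let $A$ be an algebra with
involution and with a trace $\tr:A\to R$ satisfying $\tr(a^*)=\tr(a)$. A
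\emph{$(k,\ell)$--diagram} is a perfect matching on $k$ top and $\ell$ bottom
vertices, whose strands are oriented and labeled by elements of $A$. These diagrams
span an $R$--module $D_{k,\ell}(A)$, subject to two rules: a diagram is linear in
each label, and reversing a strand is the same as applying $*$ to its label. Thus
each underlying matching contributes a direct summand $A^{\otimes(k+\ell)/2}$.

The product $XY$ is formed by placing $Y$ above $X$. The labels along each
composite strand are multiplied, from right to left in the order of traversal, and
each closed loop is replaced by the trace of its label. This product is
associative, and reflection in a horizontal line defines a map $*$ with
$(XY)^*=Y^*X^*$. The \emph{$A$--Brauer algebra} is $D_n(A)=D_{n,n}(A)$.

The \emph{rank} of a diagram is the number of strands joining top to bottom.
Multiplication cannot increase it. The diagrams of rank $k$ in $D_k(A)$ are the
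labeled permutations, and they span a $*$--subalgebra $W_k\cong A\wr\sym_k$. In
particular, $W_0=R$.

\subsection{Cellularity}

\begin{theorem}\label{thm:brauer}
Let $A$ be a cellular algebra with a $*$--invariant trace, and let $n\ge1$. Then
$D_n(A)$ is cellular. If $A$ is cyclic cellular, then so is $D_n(A)$.
\end{theorem}

\begin{proof}
Let $k$ range over the integers with $0\le k\le n$ and $n-k$ even. Let $H_k$ be the
quotient of $D_{k,n}(A)$ by the span of the diagrams of rank less than $k$. It is a
$D_n(A)$--$W_k$ bimodule. Let $X_k$ be the finite set of $(k,n)$--diagrams of rank
$k$ whose through strands do not cross and have label $1$, and whose other strands
run from left to right and have labels in the basis $\mathcal C$.

A diagram of rank $k$ is specified by its bottom arcs, its top arcs, and a labeled
permutation of $k$ strands joining the remaining vertices. Expanding the labels of
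the arcs in $\mathcal C$, we see that $X_k$ is a basis of $H_k$ as a right
$W_k$--module, and that
\[
\Phi:\bigoplus_k M_{X_k}(W_k)\to D_n(A),\qquad E_{x,y}\otimes w\mapsto x\,w\,y^*,
\]
is a linear isomorphism. It commutes with the involutions, and carries the $k$--th
summand onto the span of the diagrams of rank $k$.

By Theorem~\ref{thm:main} and Section~\ref{sec:elementary}, the domain of $\Phi$ is
cellular, with cells indexed by pairs $(k,\blam)$, $\blam\in\Lambda_k^\Gamma$. We
enlarge the order by placing cells with smaller $k$ above those with larger $k$.
For $Z\in D_n(A)$, let $\Psi_k(Z)\in M_{X_k}(W_k)$ be the matrix of $Z$ on $H_k$, so
that
\[
Zx\equiv\sum_{x'\in X_k}x'\,\Psi_k(Z)_{x',x}\qquad(x\in X_k)
\]
modulo diagrams of rank less than $k$. Multiplying on the right by $wy^*$ gives the
first congruence of \eqref{eq:transfer}, for $\Psi=\bigoplus_k\Psi_k$. By
Lemma~\ref{lem:transfer}, $D_n(A)$ is cellular, with cell modules
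$RX_k\otimes C^\blam=H_k\otimes_{W_k}C^\blam$.

Finally, let $x_0$ be a $(k,n)$--diagram of rank $k$ with all labels equal to $1$.
Every $(k,n)$--diagram of rank $k$ equals $Zx_0$ for some labeled permutation $Z$:
permute the bottom vertices to obtain the required matching, and attach each label
at a bottom endpoint of its strand. Hence $H_k=D_n(A)x_0$. If $A$ is cyclic
cellular, then $C^\blam=W_kz$ for some $z$, by Theorem~\ref{thm:main}, and
\[
H_k\otimes_{W_k}C^\blam=H_k\otimes z=D_n(A)(x_0\otimes z).\qedhere
\]
\end{proof}

If the cells of each $W_k$ are ordered as in Theorem~\ref{thm:dominance}, the
resulting order on the pairs $(k,\blam)$ is the one used in~\cite{GG}.

\end{document}
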